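\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\A{\mathcal A}
\def\src{\mathrm{source}}\def\tgt{\mathrm{target}}
\def\cone{\mathrm{cone}}\def\poly{\mathrm{poly}}
\def\hP{\hat\Psi}\def\PiP{$\mathrm{\Pi_2^P}$}\def\CPP{$\mathrm{coNP^{PP}}$}

\title{Counting Problems of Commutative Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kopczy\'nski proved that, over a fixed alphabet, membership for regular commutative grammars is in P and equivalence of context-free commutative grammars is in \PiP. He asked what happens when derivations are counted. We extend both theorems to counting. Given a regular grammar and a vector $v$ in binary, the number of paths with output $v$ can be computed with relative error $2^{-b}$ in deterministic time polynomial in the input size and $b$. In particular, it can be computed exactly up to a threshold $T$ given in binary. Deciding whether two context-free grammars have the same counts up to $T$ for all vectors is \PiP-complete for unary $T$ and \CPP-complete for binary $T$. For regular grammars it is coNP-complete in both cases.
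\end{abstract}

\maketitle

\section{Introduction}

The Parikh image $\Psi(w)$ of a word $w$ over a finite alphabet $\Sigma$ is the vector that records how often each letter occurs in $w$. A commutative grammar is a context-free grammar regarded as a generator of such vectors. For a grammar $G$ and a vector $v$, let $\#_G(v)\in\N\cup\{\infty\}$ be the number of derivation trees with output $v$. For a regular grammar this is a number of paths. For an unambiguous grammar it is the number of generated words with Parikh image $v$. We study the following problems.

\begin{itemize}
\item Threshold counting: given $G$, $v$ and $T\ge1$, compute $\min(\#_G(v),T)$.
\item Approximate counting: given $G$, $v$ and $b$, compute $\#_G(v)$ with relative error at most $2^{-b}$, or report that it is infinite.
\item $T$-inclusion: given $G_1$, $G_2$ and $T$, is $\min(\#_{G_1}(v),T)\le\min(\#_{G_2}(v),T)$ for all $v$?
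\item $T$-equivalence: the same question with equality.
\end{itemize}
The vector $v$ is always written in binary, and $b$ in unary. A finite count can be doubly exponential, so approximations are floating-point numbers $s2^k$, with the integers $s$ and $k$ in binary.

For $T=1$ we get membership, inclusion and equivalence. Kopczy\'nski \cite{Kop} (see also \cite{KT}) proved that, for fixed $\Sigma$, membership for regular grammars is in P, and inclusion and equivalence for context-free grammars are in \PiP. When $\Sigma$ is part of the input, these problems become NP-complete \cite{Kop} and coNEXP-complete \cite{HH}, respectively. The conclusion of \cite{Kop} asks about counting up to a threshold, modulo a number, or approximately, and about comparing the counts of two grammars.

We keep the alphabet fixed. Our two main results contain those of \cite{Kop} as the case $T=1$.

\begin{itemize}
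\item For regular grammars, approximate counting and threshold counting with $T$ in binary take deterministic polynomial time (Theorem~\ref{main1}).
\item For context-free grammars, $T$-inclusion and $T$-equivalence are \PiP-complete for unary $T$ and \CPP-complete for binary $T$. For regular grammars they are coNP-complete under both encodings (Theorem~\ref{main2}).
\end{itemize}

The time in the first result is polynomial in the number of correct bits, and not just in the inverse of the error. Nothing is assumed about connectivity, aperiodicity, or the direction of $v$. As in \cite{Kop}, letters may be produced in negative quantities. The underlying Theorem~\ref{approx} also allows positive weights. It therefore gives the probability that a Markov chain emits prescribed numbers of letters in $n$ steps, with $n$ in binary, to relative error $2^{-b}$, however small that probability is.

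\subsection{Related papers}
The closest work is that of Haase, Kiefer and Lohrey \cite{HKL}. For a deterministic automaton and a binary vector, they show that each bit of the count can be computed in the counting hierarchy. They also show that comparing two counts exactly is hard for the matrix powering problem PosMatPow, already over two letters. We know of no earlier polynomial-time algorithm that approximates the count over every fixed alphabet, even within a constant factor. Analytic combinatorics \cite{PW} gives asymptotic formulas when the generating function is fixed. The approximation scheme of \cite{ACJR} counts words whose length is given in unary.

Luttenberger and Schlund \cite{LS} proved that $\#_G$, truncated at $T$, is a weighted sum of indicator functions of linear sets. Our second result needs a quantitative statement about this function. We get one by extending the window theorem of \cite{Kop}, whose choice of a direction and of a common period we follow.

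We also use several known ideas: exponential tilting and the method of types \cite{DZ}, inclusion--exclusion through the Euler characteristic \cite{NW}, and bounding a derivative on intervals where derivatives have constant sign \cite{BP}. Recursive quadrature for semialgebraic sets is suggested in \cite{LMS}.

\subsection{Structure of the paper}
Section~\ref{secpre} collects facts about polyhedra and runs. Section~\ref{secapp} proves the approximation theorem, using a numerical lemma from Section~\ref{secint}. Section~\ref{secwin}, which depends only on Section~\ref{secpre}, proves the window theorem with multiplicities. Section~\ref{seccom} derives the complexity bounds and treats the remaining variants of the question from \cite{Kop}.

\section{Preliminaries}\label{secpre}

\subsection{Vectors, cones and polyhedra}
We write $|x|$ for the $\ell_1$ norm, $\|x\|$ for the maximum norm, $[a..b]$ for an interval of integers, and $\cone(Z)$ for the set of non-negative real combinations of $Z$. We put $A=|\Sigma|$. Each occurrence of $\poly$ stands for a polynomial in the input size that depends only on the fixed dimension.

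Parts (a) and (b) of the next lemma are the proximity and sensitivity theorems of \cite{CGST}, with the zero objective function. Part (c) is Cramer's rule, applied in each orthant.

\begin{lemma}\label{prox}
Let $M$ be an integer matrix with at most $m$ columns, whose subdeterminants have absolute value at most $\Delta\ge1$. Measure distances by $\|\cdot\|$.
\begin{itemize}
\item[(a)] If $\{x:Mx\le u\}$ contains an integer point, then each of its points is within $m\Delta$ of one of its integer points.
\item[(b)] If $\{x:Mx\le u'\}$ is non-empty, then each point of $\{x:Mx\le u\}$ is within $m\Delta\|u-u'\|$ of it.
\item[(c)] The cone $\{x:Mx\ge0\}$ is generated by integer vectors $x$ with $\|x\|\le\Delta$.
\end{itemize}
\end{lemma}

Turning inequalities into equations, or adding bounds on single variables, does not increase $\Delta$.

\begin{lemma}\label{farkas}
Let $Y\ge1$, $Z\subseteq[-Y..Y]^k$, $\Delta=k!\,Y^k$ and $r\in\Z^k$. If $r\notin\cone(Z)$, then some $\phi\in[-\Delta..\Delta]^k$ satisfies $\phi\cdot r<0$ and $\phi\cdot z\ge0$ for all $z\in Z$. If $r\in\cone(Z)$, then for some $\mu\in[1..\Delta]$ the vector $\mu r$ is a combination of at most $k$ elements of $Z$ with coefficients in $[0..\Delta|r|]$.
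\end{lemma}

\begin{proof}
The first claim follows from Farkas' lemma and Lemma~\ref{prox}(c). The second follows from Carath\'eodory's theorem and Cramer's rule.
\end{proof}

\subsection{Grammars, runs and cycles}
A grammar $G=(\Sigma,Q,q_I,\delta)$ has a set $Q$ of non-terminals, an initial non-terminal $q_I$, and a set $\delta$ of transitions. A transition $e$ has a source $\src(e)\in Q$, an output $\Psi(e)\in\Z^\Sigma$, and a target $\tgt(e)\in\N^Q$. We identify $q\in Q$ with a unit vector and extend these three maps linearly to $\R^\delta$. The non-terminals in each target are listed in a fixed order, so derivation trees are ordered trees.

We assume that $|\Psi(e)|\le1$ and $|\tgt(e)|\le2$. Splitting longer transitions by means of fresh non-terminals does not change $\#_G$. The grammar is \textbf{regular} if $|\tgt(e)|\le1$ for all $e$.

A \textbf{run} is the vector $R\in\N^\delta$ of transition counts of a complete derivation tree from $q_I$. Let $\tau(R)$ be the number of such trees with counts $R$, so that
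\[\#_G(v)=\sum_{\Psi(R)=v}\tau(R).\]
The \textbf{support} of $R$ is $\{e:R_e>0\}$. We put $R_q=\src(R)_q$ and $Q(R)=\{q:R_q>0\}$. A \textbf{cycle from $q$} is the non-zero vector of counts of a tree from $q$ that has exactly one unexpanded leaf, again labelled $q$.

By \cite{Esp} and \cite[Corollary 2.10]{Kop}, a vector $R\in\N^\delta$ is a run iff it satisfies the \textbf{Euler condition} $\src(R)-\tgt(R)=q_I$ and every element of $Q(R)$ is reachable from $q_I$ through the support. In particular, a vector in $\N^\delta$ that satisfies the Euler condition and has the same support as some run is itself a run.

\begin{lemma}\label{cycles}
\textup{(a)} Every $g\in\N^\delta$ with $\src(g)=\tgt(g)$ is a sum of cycles.

\textup{(b)} If $R$ is a run and $g$ is a sum of cycles from elements of $Q(R)$, then $R+g$ is a run and $\tau(R+g)\ge\tau(R)$.
\end{lemma}

\begin{proof}
(a) Take $g_e$ nodes labelled $e$ for each $e$, and match the nodes bijectively with the child slots, respecting non-terminals. Every node now has one parent, so every connected component contains exactly one circuit. Cutting an edge of that circuit leaves the tree of a cycle.

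(b) It suffices to consider one cycle, from $q$. Insert a fixed tree for it at the first node, in preorder, with source $q$. That position is still the first such node afterwards, so the operation is injective.
\end{proof}

The following formula is classical. For paths it is due to Whittle \cite{Whi}, and it is a form of the BEST theorem used in \cite{HKL}.

\begin{lemma}\label{good}
For a run $R$ and $p,q\in Q(R)$, let $\mathcal L(R)_{pq}=1_{p=q}R_p-\sum_{\src(e)=p}R_e\,\tgt(e)_q$. Then
\[\tau(R)=\det\mathcal L(R)\cdot\frac{\prod_{q\in Q(R)}(R_q-1)!}{\prod_e R_e!}.\]
In particular, $\det\mathcal L(R)$ is a positive integer.
\end{lemma}

\begin{proof}
Restrict $G$ to the support of $R$, and put $\Phi_p(x)=\sum_{\src(e)=p}y_ex^{\tgt(e)}$. The generating functions of trees satisfy $X_p=z_p\Phi_p(X)$. For $k=(R_p)_p$, the Lagrange--Good formula \cite{Good,Ges} states that
\[[z^k]X_{q_I}=[x^k]\;x_{q_I}\det\bigl(1_{p=q}\Phi_p^{k_p}-\Phi_p^{k_p-1}x_q\,\partial\Phi_p/\partial x_q\bigr).\]
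Extract the coefficient of $y^R$. Row $p$ involves only transitions with source $p$. Its $q$-th entry contributes $\mathcal L(R)_{pq}(R_p-1)!/\prod_{\src(e)=p}R_e!$, times a monomial in $x$ that does not depend on $q$. By the Euler condition, the product of these monomials and $x_{q_I}$ is $x^k$.
\end{proof}

\begin{lemma}\label{size}
From $G$ and $v$ one can compute in polynomial time a number $n=2^{\poly}$ with the following property. If some run $R$ with output $v$ has $|R|>n$, then for every $T$ there are at least $T$ runs with output $v$ and size at most $Tn$. Thus such an $R$ exists iff $\#_G(v)=\infty$.
\end{lemma}

\begin{proof}
Let $E$ be the support of $R$. The runs with support $E$ and output $v$ are the integer points of the polyhedron in $\R^E$ given by $x\ge1$, $\Psi(x)=v$ and the Euler condition. Its vertices have norm at most $2^{\poly}$, so for a suitable $n$ the inequality $|R|>n$ makes it unbounded. By Lemma~\ref{prox}(a,c), it then has an integer point $R_0$ and a non-zero integer recession direction $g$, both of size at most $n$. Take $R_0+jg$ for $0\le j<T$.
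\end{proof}

\section{Approximation Theorem for Regular Grammars}\label{secapp}

A \textbf{$d$-automaton} $\A$ is a directed multigraph with $N$ states, including an initial state $q_I$ and a final state $q_F$. Each edge $e$ has an output $a_e\in\Z^d$, written in unary, and a rational weight $w_e>0$, written in binary. The weight of a path is the product of the weights of its edges. Given $n\ge1$ and $v\in\Z^d$, a \textbf{solution} is a path from $q_I$ to $q_F$ with $n$ edges and total output $v$. Let $f$ be the total weight of all solutions.

\begin{theorem}\label{approx}
Fix $d\ge0$. Given a $d$-automaton, $n$ and $v$ in binary, and $b$ in unary, one can compute in deterministic polynomial time a floating-point number $\tilde f$ with $|\tilde f-f|\le2^{-b}f$.
\end{theorem}

The number $f$ is a coefficient of a rational function, hence an integral over a torus. Section~\ref{secint} evaluates such integrals with exponentially small \emph{additive} error. This is enough if, on some torus, the integrand is at most $2^{\poly}f$. However, no such torus need exist, even in a strongly connected automaton. For example, a part with many paths may be reachable only by reading five letters $c$, while $v$ contains three. We will write $f$ as a signed sum of polynomially many terms, each of which either has a good torus or reduces to dimension $d-1$.

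Put $\hat a_e=(1,a_e)$ and $\hat v=(n,v)$, with coordinates numbered from $0$. For a vector $y$ indexed by edges, let $\Psi(y)=\sum y_ea_e$ and $\hP(y)=\sum y_e\hat a_e$. We apply these maps to paths through their edge counts. Define
\begin{gather*}
Y=N\max_e|\hat a_e|,\qquad \Delta=(d+1)!\,Y^{d+1},\\
m=(\text{number of edges})+(2Y+1)^{d+1},\qquad B=(N+1+m^2\Delta)Y.
\end{gather*}
All four numbers are polynomially bounded. The existence of a solution is a membership question over $d+1$ letters, so it is decidable in polynomial time \cite[Theorem 5.1]{Kop}. If $n\le B$, dynamic programming gives $f$ exactly. From now on we assume that $f>0$ and $n>B$.

By a \textbf{component} we mean a strongly connected component that contains an edge. Let $S(\pi)$ be the set of components visited by a path $\pi$. It is non-empty for every solution, since $n>N$. For a set $U$ of components, let $\A_U$ be obtained by deleting all edges incident with components outside $U$. Let $f_U\le f$ be the total weight of the solutions in $\A_U$, that is, of those with $S(\pi)\subseteq U$.

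Let $Z_U\subseteq[-Y..Y]^{d+1}$ be the set of vectors $\hP(C)$, where $C$ is a closed walk with between $1$ and $N$ edges in a component from $U$. This set is computable by dynamic programming. The \textbf{test points} $u_1,\dots,u_{2d+2}$ are obtained from $\hat v$ by adding $\pm B$ to one coordinate. We call $U$ \textbf{deep} if $\cone(Z_U)$ contains all test points. In that case it contains $\hat v-s$ whenever $|s|\le B$.

For a component $K$ and $t\in\R^d$, let $\rho_K(t)$ be the spectral radius of the adjacency matrix of $K$ with edge weights $w_e\exp(t\cdot a_e)$. Put
\[\gamma_K(t)=n\ln\rho_K(t)-t\cdot v.\]

\begin{lemma}\label{tilt}
There is a bound $c=\poly$ such that, for every solution $\pi$ with $S(\pi)$ deep,
\[\min_{\|t\|\le c}\ \max_{K\in S(\pi)}\gamma_K(t)\le\ln f+c.\]
\end{lemma}

A \textbf{tilt} for $U$ is a rational vector $t$ with $\|t\|\le c$ and $\gamma_K(t)\le\ln f+c+1$ for all $K\in U$.

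\begin{lemma}\label{signed}
One can compute in polynomial time non-empty sets $U_1,\dots,U_k$ and signs such that $f=\sum_j\pm f_{U_j}$, and each $U_j$ either is not deep or is supplied with a tilt.
\end{lemma}

\begin{lemma}\label{shallow}
If $U$ is non-empty and not deep, then $d\ge1$, and one can compute in polynomial time an instance of dimension $d-1$ whose solutions have total weight $f_U$.
\end{lemma}

\begin{lemma}\label{torus}
Given a non-empty $U$, a tilt for $U$, and $b$ in unary, one can compute $f_U$ with additive error at most $2^{-b}f$ in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{approx}]
We use induction on $d$. Apply Lemma~\ref{signed}, and compute each $f_{U_j}$ with error at most $2^{-b}f/(2k)$. For a set with a tilt, use Lemma~\ref{torus}. For the other sets, which do not occur when $d=0$, use Lemma~\ref{shallow}, the induction hypothesis and $f_{U_j}\le f$. Each computed term has absolute value at most $2f$, so it suffices to add the terms with $b+O(\log 2k)$ significant bits. The recursion has depth at most $d$, and therefore the total time is polynomial.
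\end{proof}

\begin{proof}[Proof of Lemma~\ref{tilt}]
For a real vector $y\ge0$ indexed by edges, let $y_q$ be the total on the edges leaving $q$, and put
\[H(y)=\sum_e y_e\ln\frac{w_e\,y_{\src(e)}}{y_e},\]
where terms with $y_e=0$ vanish. The function $H$ is continuous, homogeneous and, by the log-sum inequality, concave. Call $y$ a \emph{circulation} if inflow equals outflow at every state.

Let $\xi$ be a positive right eigenvector for $\rho_K(t)$. The numbers $p_e=w_e\exp(t\cdot a_e)\xi_{q'}/(\rho_K(t)\xi_q)$, for edges $e$ from $q$ to $q'$, are the transition probabilities of a Markov chain on $K$. For a circulation $y$ in $K$ the terms $\ln\xi_q$ cancel, and we get
\[H(y)+t\cdot\Psi(y)=|y|\ln\rho_K(t)-\sum_e y_e\ln\frac{y_e}{y_{\src(e)}p_e}.\]
The last sum is non-negative by Gibbs' inequality, and it vanishes for the stationary flow of the chain. Hence, for every non-empty set $S$ of components,
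\begin{equation}\label{var}
\max_{K\in S}\gamma_K(t)=\max_y\bigl(H(y)+t\cdot(\Psi(y)-v)\bigr),
\end{equation}
where $y$ ranges over the circulations in $S$ with $|y|=n$.

Take $S=S(\pi)$. By the minimax theorem, the left side in the lemma equals $\max_y(H(y)-c|\Psi(y)-v|)$. Fix $y$ and put $\eta=|\Psi(y)-v|$. It is enough to prove that
\begin{equation}\label{goal}
H(y)\le\ln f+\poly\cdot(1+\eta),
\end{equation}
since we can then take this polynomial as $c$. We do so by rounding $y$ to a solution.

Remove simple cycles from $\pi$ until it becomes a simple path. It still visits every component of $S$. In each of them, insert a closed walk through all its states. This gives a path $\pi_0$ with at most $N+N^2$ edges, and $\hat v-\hP(\pi_0)$ is an integer combination of $Z_S$.

Write $y=\sum_C\lambda_CC$ with real $\lambda_C\ge0$, using no more simple cycles $C$ than there are edges. Extend this list, with coefficient $0$, by one closed walk in $S$ for each element of $Z_S$. Let $M$ be the matrix with columns $\hP(C)$. It has at most $m$ columns, its subdeterminants are bounded by $\Delta$, and $M\lambda=(n,\Psi(y))$.

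The vector $s=\hP(\pi_0)+m\Delta M\mathbf 1$ has $|s|\le B$. Since $S$ is deep, $\hat v-s\in\cone(Z_S)$. By Lemma~\ref{prox}(b), there is a real $x\ge0$ with
\[Mx=\hat v-s,\qquad \|x-\lambda\|\le m\Delta(\eta+B).\]
Then $x+m\Delta\mathbf 1$ solves the system $Mx'=\hat v-\hP(\pi_0)$, which we know has an integer solution if signs are unrestricted. Lemma~\ref{prox}(a) gives an integer solution $x'$ within $m\Delta$ of $x+m\Delta\mathbf 1$, so $x'\ge0$. Insert $x'_C$ copies of each $C$ into $\pi_0$. We obtain a solution whose vector $R$ of edge counts satisfies $|R-y|\le\poly\cdot(1+\eta)$.

Add a terminating transition at $q_F$ and apply Lemma~\ref{good}. It gives
\[f\ \ge\ \prod_e\frac{w_e^{R_e}}{R_e!}\prod_{q:R_q>0}(R_q-1)!,\]
so $\ln f\ge H(R)-\poly$ by Stirling's formula. Finally,
\[H(y)=\sum_e y_e\ln w_e+\sum_q y_q\ln y_q-\sum_e y_e\ln y_e,\]
and $|\alpha\ln\alpha-\beta\ln\beta|\le1+(1+\ln n)|\alpha-\beta|$ for $\alpha,\beta\in[0,n]$. Thus $H(y)\le H(R)+\poly\cdot(1+\eta)$, which proves \eqref{goal}.
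\end{proof}

\begin{proof}[Proof of Lemma~\ref{signed}]
There can be exponentially many sets $S(\pi)$. We will describe them by intersections of polynomially many polytopes.

Call a set $J$ of between $1$ and $d+1$ components \emph{witnessed} if $J\subseteq S(\pi)$ for some solution $\pi$ with $S(\pi)$ deep. This is decidable in polynomial time. Indeed, supersets of deep sets are deep, and by Carath\'eodory's theorem every deep set has a deep subset $J'$ of size at most $(2d+2)(d+1)$. For each deep $J'$ of at most this size, we ask whether some solution visits all of $J\cup J'$. This is a membership question for the automaton that remembers which of these boundedly many components it has visited.

By \eqref{var}, each $\gamma_K$ is convex, with Lipschitz constant $2^{\poly}$. On the cube $\|t\|\le c$, it can be evaluated to any number of bits in polynomial time. To see this, note that a relative error $\varepsilon$ in the entries of a non-negative matrix changes its spectral radius by a relative error at most $\varepsilon$, and that this radius is the largest real root of the characteristic polynomial. So the ellipsoid method \cite[Section 4.3]{GLS} finds a rational point $t_J$ of the cube that minimizes $\max_{K\in J}\gamma_K$ up to additive error $1$. If $J$ is witnessed, then $t_J$ is a tilt for $J$ by Lemma~\ref{tilt}.

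For each component $K$ and $i\in[1..2d+2]$, define the polytopes
\begin{align*}
P_K^0&=\mathrm{conv}\{t_J: J\text{ is witnessed and }K\in J\},\\
P_K^i&=\{\phi\in\R^{d+1}:\|\phi\|\le\Delta,\ \phi\cdot u_i\le-1,\ \phi\cdot z\ge0\text{ for all }z\in Z_{\{K\}}\}.
\end{align*}
By convexity, $\gamma_K\le\ln f+c+1$ on $P_K^0$. For a non-empty $S$ and $i\in[0..2d+2]$, let $\chi_i(S)$ be $1$ if $\bigcap_{K\in S}P_K^i\ne\emptyset$, and $0$ otherwise.

Let $\pi$ be a solution and $S=S(\pi)$. If $S$ is deep, then any $d+1$ or fewer of the polytopes $P^0_K$ with $K\in S$ share a point $t_J$. Helly's theorem then gives $\chi_0(S)=1$. If $S$ is not deep, Lemma~\ref{farkas} gives $\chi_i(S)=1$ for some $i\ge1$. In both cases
\begin{equation}\label{cover}
1=1-\prod_{i=0}^{2d+2}\bigl(1-\chi_i(S(\pi))\bigr).
\end{equation}

For each $i$, take the arrangement of the hyperplanes that define the polytopes $P_K^i$. The dimension is fixed, so its relatively open faces $\sigma$ can be listed in polynomial time, each with a rational point. Put $U_\sigma=\{K:\sigma\subseteq P_K^i\}$. The polytope $\bigcap_{K\in S}P^i_K$ is the disjoint union of the faces $\sigma$ with $S\subseteq U_\sigma$. A non-empty polytope has Euler characteristic $1$, and therefore
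\[\chi_i(S)=\sum_\sigma(-1)^{\dim\sigma}\,1_{S\subseteq U_\sigma}.\]

Substitute this into \eqref{cover} and expand. The number of factors is fixed, so we get polynomially many terms $\pm1_{S(\pi)\subseteq U}$, where each $U$ is an intersection of one or more sets $U_\sigma$. Terms with $U=\emptyset$ vanish. Multiplying by the weight of $\pi$ and summing over all solutions gives $f=\sum\pm f_U$. Each $U$ lies in some $U_\sigma$. If $\sigma$ comes from $i=0$, its rational point is a tilt for $U$. Otherwise that point separates $u_i$ from $\cone(Z_U)$, so $U$ is not deep.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shallow}]
By Lemma~\ref{farkas}, exhaustive search finds $\phi\in[-\Delta..\Delta]^{d+1}$ that is non-negative on $Z_U$ and negative at some test point. In particular $\phi\cdot\hat v\le B\Delta$. The test points and the elements of the non-empty set $Z_U$ all have a positive coordinate $0$. Hence $\phi_j\ne0$ for some $j\ge1$, and $d\ge1$.

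Every path of $\A_U$ splits into a simple path and simple cycles, so the value of $\phi\cdot\hP$ on it is at least $-\Delta Y$. Apply this to a prefix of a solution and to the remaining suffix. It follows that the value on every prefix lies in $[-\Delta Y..\Delta(B+Y)]$.

Store this value in the state, starting from $0$ and accepting at $\phi\cdot\hat v$. (If $\phi\cdot\hat v$ is out of range, then $f_U=0$.) The new automaton has polynomial size. Since $\phi_j\neq0$, an accepting path with $n$ edges that agrees with $v$ outside coordinate $j$ also agrees with $v$ at $j$. So we may delete coordinate $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{torus}]
Let $t$ be the tilt and $\rho=\max_{K\in U}\rho_K(t)$. Then $|\ln\rho|\le\poly$. Let $W(z)$ be the adjacency matrix of $\A_U$ with edge weights $w_ez^{\hat a_e}$, where $z=(z_0,\dots,z_d)$. At the point
\[z=\bigl(\exp(-2/n)/\rho,\ \exp t_1,\dots,\exp t_d\bigr)\]
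its spectral radius is $\exp(-2/n)$, and $z^{-\hat v}\le\exp(c+3)f$. Rounding to polynomially many bits, we get a positive rational point $x$ such that $W(x)$ has spectral radius below $1$ and
\begin{equation}\label{scale}
x^{-\hat v}\le\exp(c+4)f.
\end{equation}

The series $(I-W(z))^{-1}=\sum_kW(z)^k$ converges absolutely on the torus $z_j=x_j\exp(2\pi i\theta_j)$. Its entries are bounded there by those of $(I-W(x))^{-1}$. These are rationals of polynomial bit size, so they are at most $2^{\poly}$. If $F(\theta)$ denotes the entry $(q_I,q_F)$, then
\[f_U=x^{-\hat v}\int_{[0,1]^{d+1}}F(\theta)\exp(-2\pi i\,\hat v\cdot\theta)\,d\theta.\]
By \eqref{scale}, it suffices to compute the integral with additive error $\varepsilon=2^{-b-2}\exp(-c-4)$, and $x^{-\hat v}$ with relative error $\varepsilon$. The latter is done by repeated squaring in floating point.

The vectors $\hat a_e$ are written in unary. So Taylor expansion approximates the entries of $W$ on the cube, within $2^{-b-\poly}$, by polynomials in $\theta$ of polynomial degree and bit size, with coefficients in $\mathbb Q[i]$. The inverse of $I-W$ is bounded by $2^{\poly}$. For a sufficient accuracy of this form, the perturbed matrix is thus invertible, and $F$ changes by at most $\varepsilon/2$. The new integrand has, in place of $F$, a rational function of $\theta$ bounded by $2^{\poly}$. We compute it by Cramer's rule and interpolation, which takes polynomial time for a fixed number of variables. Lemma~\ref{integral} below, applied to its rescaled real and imaginary parts, finishes the proof.
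\end{proof}

\section{Computing the integral}\label{secint}

In this section, formulas are over the ordered field $\R$, and their polynomials have integer coefficients and are written densely. For a fixed number of variables, Collins' algorithm \cite{Col} computes in polynomial time a cylindrical decomposition on whose cells given polynomials have constant signs, together with formulas for the cells. It also eliminates quantifiers from prenex formulas in polynomial time.

\begin{lemma}\label{integral}
Fix $k\ge1$. Given a quantifier-free formula for the graph of a function $F:[0,1]^k\to[-1,1]$, a vector $u\in\Z^k$ in binary, and $b$ in unary, one can compute $\int F(\theta)\exp(-2\pi i\,u\cdot\theta)\,d\theta$ within $2^{-b}$ in polynomial time.
\end{lemma}

We will remove one variable at a time, using an interpolation rule that does not depend on the function.

\begin{lemma}\label{interp}
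Given $r\ge2$ in unary, one can compute in polynomial time rational points $t_j\in(0,1)$ and piecewise polynomial functions $\ell_j$, with rational coefficients and breakpoints, such that
\[\int_0^1\Bigl|\psi-\sum_j\psi(t_j)\ell_j\Bigr|\le3\cdot2^{-r}\]
for every smooth $\psi:(0,1)\to[-1,1]$ for which $\psi^{(r)}$ and $\psi^{(r+1)}$ have constant signs.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{integral}]
If $u\ne0$, assume that $|u_1|=\|u\|$, and replace $\theta_1$ by the variable $(u\cdot\theta+|u|)/(2|u|)\in[0,1]$, extending the function by zero. The Jacobian factor is a constant of size at most $2k$. So we may assume that the exponential is $\exp(-2\pi i\lambda\theta_1)$ with $\lambda\in\Z$.

Put $r=b+3$. Write $\theta=(x,y)$, where $y$ is the last coordinate, and let $z$ be the variable for the value of $F$. Let $\mathcal P$ consist of the polynomials of the formula and all their derivatives in $z$. For $P\in\mathcal P$, put $\partial=P_z\partial_y-P_y\partial_z$ and
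\[H_{P,0}=z,\qquad H_{P,j+1}=P_z\,\partial H_{P,j}-2jH_{P,j}\,\partial P_z.\]
On a branch of $P=0$ with $P_z\ne0$, the $j$-th derivative of $z$ with respect to $y$ is $H_{P,j}/P_z^{2j}$. For $j\le r+1$ these polynomials have polynomial degree and bit size. Compute a cylindrical decomposition for $\mathcal P$ and all $H_{P,r}$ and $H_{P,r+1}$.

The graph of $F$ is a union of sections of this decomposition. Up to a null set, the cube is therefore a disjoint union of open cells
\[\{(x,y):x\in X,\ \alpha(x)<y<\beta(x)\},\]
over each of which the graph is one continuous section. At a point of this section, some polynomial of the formula vanishes without vanishing identically in $z$, since otherwise the formula would also hold for nearby $z$. This polynomial or one of its derivatives in $z$ is some $P\in\mathcal P$ with $P=0\ne P_z$ at that point, and hence on the whole section. By the implicit function theorem and the choice of the decomposition, Lemma~\ref{interp} applies to
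\[\psi_x(t)=F\bigl(x,\alpha(x)+t(\beta(x)-\alpha(x))\bigr)\]
for every $x\in X$. Replace each $\psi_x$ by its interpolant. The cells have total volume $1$, so the integral changes by at most $3\cdot2^{-r}$.

If $k>1$, the exponential does not depend on $y$, and the cell contributes
\[\sum_j\Bigl(\int_0^1\ell_j\Bigr)\int_{[0,1]^{k-1}}F_j(x)\exp(-2\pi i\lambda x_1)\,dx.\]
Here $F_j(x)=(\beta(x)-\alpha(x))\psi_x(t_j)$ on $X$, and $F_j=0$ elsewhere. We have $|F_j|\le1$, and the graph of $F_j$ is defined from the formulas for the cell and for $F$ with a bounded number of quantifiers. Eliminate them and use induction on $k$. There are polynomially many terms, with coefficients at most $2^{\poly}$, so polynomially many extra bits of precision suffice.

If $k=1$, then $\alpha$, $\beta$ and $\psi(t_j)$ are algebraic numbers defined by formulas of polynomial size, and root isolation approximates them. It remains to integrate the polynomial pieces of $\ell_j(t)$ against $\exp(-i\omega t)$, where $\omega=2\pi\lambda(\beta-\alpha)$. We use repeated integration by parts if $|\omega|\ge1$, and the power series if $|\omega|\le2$.
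\end{proof}

\begin{proof}[Proof of Lemma~\ref{interp}]
The function $|\psi^{(r)}|$ is monotone. Let $y\in(0,1)$ and $s=\min(y,1-y)$. On one side of $y$ there is an open interval of length $s$ on which $|\psi^{(r)}|\ge|\psi^{(r)}(y)|$. An $r$-th finite difference with step $h<s/r$ inside this interval has absolute value at most $2^r$, and it equals $h^r$ times a value of $\psi^{(r)}$. Hence
\[|\psi^{(r)}(y)|\le(2r/s)^r\le r!\,(6/s)^r.\]
Cut $[2^{-r},1-2^{-r}]$ into $O(r)$ intervals, each of length at most $1/12$ of its distance from $\{0,1\}$. On each of them, Lagrange interpolation at $r$ equally spaced points has error at most $2^{-r}$. On the two remaining end intervals, approximate $\psi$ by $0$.
\end{proof}

\section{Window Theorem with Multiplicities}\label{secwin}

Let $G_1$ and $G_2$ be context-free commutative grammars over the fixed alphabet $\Sigma$. In this section, a number is \textbf{small} if it is at most $2^{\poly}$, where the polynomial is in the size of the two grammars alone. A vector is small if its norm is small.

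\begin{theorem}\label{window}
There is a small number $B$ such that, for every $T\ge1$ and $v\in\Z^\Sigma$, some $v'\in\Z^\Sigma$ with $|v'|\le TB$ satisfies
\[\min(\#_{G_i}(v'),T)=\min(\#_{G_i}(v),T)\qquad(i=1,2).\]
\end{theorem}

The case $T=1$ gives \cite[Theorem 3.2]{Kop}. The linear dependence on $T$ is optimal, because the regular grammar for $a^*a^*$ has $\#_G(n)=n+1$. The new difficulty is that pumping down may merge different derivations. We will show that, far from the origin, derivations are lost only when at least $T$ remain.

Given $\Delta$ and $r\in\Z^\Sigma$, call $u$ \textbf{$\lambda$-far in direction $r$} if $\phi\cdot u\le-\lambda$ for all $\phi\in[-\Delta..\Delta]^\Sigma$ with $\phi\cdot r<0$.

\begin{lemma}\label{pump}
There are small integers $\Delta,\Lambda\ge1$ with the following property. For every non-zero $r\in\Z^\Sigma$ with $\|r\|\le\Delta':=A!\,\Delta^A$, there is $D\in[1..\Lambda]$ such that
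\[\#_G(u+\varepsilon Dr)\ge\min(\#_G(u),T)\]
whenever $G\in\{G_1,G_2\}$, $\varepsilon=\pm1$, $T\ge1$, and $u$ is $T\Lambda$-far in direction $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{window}]
Put $B=2\Lambda A^2\Delta'$, and suppose that $|v|>TB$. Let $\sigma$ be the cone defined by the inequalities $\phi\cdot x\ge0$, for all $\phi\in[-\Delta..\Delta]^\Sigma$ with $\phi\cdot v\ge0$. It contains $v$ and lies in one closed orthant. By Lemma~\ref{prox}(c) and Carath\'eodory's theorem, $v$ is a non-negative combination of at most $A$ non-zero integer vectors of $\sigma$ with maximum norm at most $\Delta'$. Taking the largest coefficient, we get $v=\lambda r+v_1$, where $r$ is one of these vectors, $v_1\in\sigma$, and $\lambda\ge2T\Lambda$.

If $\phi\in[-\Delta..\Delta]^\Sigma$ and $\phi\cdot r<0$, then $\phi$ is not one of the functionals defining $\sigma$. So $-\phi$ is one, and $\phi\cdot v_1\le0$. It follows that both $v$ and $v-Dr$ are $T\Lambda$-far in direction $r$. Apply Lemma~\ref{pump} to $v$ with $\varepsilon=-1$, and to $v-Dr$ with $\varepsilon=1$. The two vectors thus have the same truncated counts in both grammars. Since $r$ and $v-Dr$ lie in $\sigma$, we have $|v-Dr|<|v|$. Repeat until the norm is at most $TB$.
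\end{proof}

\begin{proof}[Proof of Lemma~\ref{pump}]
Every run $R$ lies in the polyhedron given by $x\ge0$ and the Euler condition. Its vertices are small, and its recession cone has small integer generators. By Carath\'eodory's theorem and Lemma~\ref{cycles}(a), there is a small integer $Y$ such that every run of either grammar can be written as
\begin{equation}\label{dec}
R=R_0+\sum_C\lambda_CC.
\end{equation}
Here $R_0\ge0$ is real with $|R_0|\le Y$, the $\lambda_C$ are positive reals, and the sum is over at most $Y$ cycles with $|C|\le Y$. Call all cycles with $|C|\le Y$ \emph{short}, and put $\Delta=A!\,Y^A$.

\emph{The period.} Consider the sets $J$ of at most $A$ non-terminals of one grammar such that $r$ lies in the cone of the outputs of short cycles from $J$. For each of them, Lemma~\ref{farkas} gives $D_J\in[1..\Delta]$ and a small sum $g_J$ of cycles from $J$ with $\Psi(g_J)=D_Jr$. Let $D$ be the product of all $D_J$. There are polynomially many sets $J$, so $D$ is small.

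Choose a small integer $Y_1$, independent of $r$, that bounds $D$, $\Delta|r|$ and all $D|g_J|$. Let $N$ bound the numbers of non-terminals, and put
\[\kappa=T+N+Y_1+1,\qquad\Theta=\kappa Y_1^2+1.\]
Choose a small $\Lambda\ge Y_1$ such that $T\Lambda>\Delta(Y+\Theta Y^2)$ for all $T\ge1$.

\emph{What can be removed.} Let $R$ be a run of $G$ with output $u$. Call a cycle in \eqref{dec} \emph{heavy} if $\lambda_C\ge\Theta$. Then $r$ lies in the cone of the outputs of heavy cycles. Otherwise Lemma~\ref{farkas} would give $\phi\in[-\Delta..\Delta]^\Sigma$ with $\phi\cdot r<0$ that is non-negative on these outputs. By \eqref{dec} we would have $\phi\cdot u\ge-\Delta(Y+\Theta Y^2)$, although $u$ is $T\Lambda$-far.

By Lemma~\ref{farkas}, there are an integer $\mu_R\ge1$ and a combination $h_R$ of at most $A$ heavy cycles, with coefficients in $[0..Y_1]$, such that $\Psi(h_R)=\mu_Rr$. By the choice of $\Theta$,
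\begin{equation}\label{room}
R-xh_R\text{ is non-negative and has the support of }R\text{, for all real }x\le\kappa D.
\end{equation}
This vector satisfies the Euler condition, so it is a run whenever it is integral.

Let $J\subseteq Q(R)$ be the set of non-terminals from which the cycles of $h_R$ start, and put $g_R=(D/D_J)g_J$. This is a sum of cycles from $Q(R)$, with output $Dr$ and $|g_R|\le Y_1$. There are two cases.

\emph{Case 1: for some run $R$ with output $u$, some sum $g$ of cycles from $Q(R)$ has $\Psi(g)=Dr$ and $\mu_Rg\ne Dh_R$.} By \eqref{room} and Lemma~\ref{cycles}(b), the vectors
\[R-jDh_R+(j\mu_R+\varepsilon)g\qquad(j=1,\dots,T)\]
are runs. They are distinct and have output $u+\varepsilon Dr$, so $\#_G(u+\varepsilon Dr)\ge T$.

\emph{Case 2: otherwise.} Now, for every run $R$ with output $u$, the vector $g_R=(D/\mu_R)h_R$ is the only sum of cycles from $Q(R)$ with output $Dr$. In particular, it depends only on $Q(R)$. By \eqref{room}, $R-kg_R$ is a run with the support of $R$ for every integer $k\le\kappa$. The map $R\mapsto R+\varepsilon g_R$ thus preserves $Q(R)$, and so it is injective. It remains to prove that
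\[\tau(R+\varepsilon g_R)\ge\min(\tau(R),T),\]
because summing over $R$ then gives the lemma.

For $\varepsilon=1$ this follows from Lemma~\ref{cycles}(b). For $\varepsilon=-1$, put $\tau_k=\tau(R-kg_R)$. The same lemma gives $\tau_0\ge\tau_1\ge\dots\ge\tau_\kappa\ge1$. By Lemma~\ref{good}, $\tau_k/\tau_{k+1}$ is a quotient of two polynomials in $k$ of degree at most $N+Y_1$: the determinants contribute at most $N$, and the quotients of factorials contribute $|g_R|$. If $\tau_1=\tau_0$, we are done. If not, the two polynomials differ, so $\tau_k=\tau_{k+1}$ holds for at most $N+Y_1$ values of $k$. Then $\tau_k>\tau_{k+1}$ for at least $T$ values $k\in[1..\kappa-1]$, and hence $\tau_1\ge T$.
\end{proof}

\section{Complexity results}\label{seccom}

The alphabet is fixed and non-empty throughout this section.

\begin{theorem}\label{main1}
For regular commutative grammars, approximate counting and threshold counting with $T$ in binary can be done in deterministic polynomial time.
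\end{theorem}

\begin{proof}
Take $n$ from Lemma~\ref{size}. Let each transition optionally produce one copy of a new letter. The new grammar generates $(v,n+1)$ iff $G$ has a path with output $v$ and more than $n$ transitions, that is, iff $\#_G(v)=\infty$. We test this by \cite[Theorem 5.1]{Kop}.

If the count is finite, direct all terminating transitions of $G$ to a new state $q_F$, give that state a loop with output $0$, and set all weights to $1$. The solutions of length $n$ correspond bijectively to the paths counted by $\#_G(v)$, so Theorem~\ref{approx} applies.

For a threshold $T$, take $b=\lceil\log_2T\rceil+3$. If $\tilde f\ge2T$, the count is at least $T$. Otherwise it is below $3T$, the error is below $1/2$, and rounding gives the exact count.
\end{proof}

\begin{proposition}\label{cfcount}
For context-free commutative grammars, deciding whether $\#_G(v)\ge T$ is NP-complete for unary $T$ and PP-complete for binary $T$. Approximate counting is \#P-hard.
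\end{proposition}

\begin{proof}
Being a run can be checked in polynomial time, and $\min(\tau(R),T)$ can be computed in polynomial time. Indeed, by Lemma~\ref{good}, $\tau(R)\prod_{q\in Q(R)}R_q$ is the product of $\det\mathcal L(R)$ and at most $|\delta|$ binomial coefficients. Since $\binom ak\ge2^k$ for $k\le a/2$, each of these can either be evaluated directly or be seen to exceed $T\prod_{q\in Q(R)}R_q$.

By Lemma~\ref{size}, $\#_G(v)\ge T$ iff the sum of $\min(\tau(R),T)$, over the runs with output $v$ and size at most $Tn$, is at least $T$. This sum is a \#P function, so the problem is in PP. For unary $T$ it is in NP, since at most $T$ runs need to be guessed.

For hardness we use the usual encoding into subset sum, over one letter. Let $\Phi(x,y)$ be a 3-CNF formula. Consider decimal numbers with one digit for each clause and one for each variable $x_i$. The grammar $G_\Phi$ chooses a value for every variable. It adds $1$ to the digit of $x_i$ if $x_i$ is true, and $1$ to the digit of a clause for each true literal in it. It also adds $0$, $1$ or $2$ to the digit of each clause. All constants are generated unambiguously by repeated doubling, and no carries occur.

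Let $v_x$ be the number whose clause digits are all $3$ and whose other digits spell $x$. Then
\[\#_{G_\Phi}(v_x)=|\{y:\Phi(x,y)\}|.\]
When there are no variables $x_i$, this gives all three lower bounds.
\end{proof}

\begin{theorem}\label{main2}
For context-free commutative grammars, $T$-inclusion and $T$-equivalence are \PiP-complete for unary $T$ and \CPP-complete for binary $T$. For regular grammars they are coNP-complete under both encodings.
\end{theorem}

\begin{proof}
By Theorem~\ref{window}, $T$-inclusion holds iff $\#_{G_1}(v)\ge k$ implies $\#_{G_2}(v)\ge k$ for all $k\le T$ and all $v$ with $|v|\le TB$. These vectors have polynomially many bits. Theorem~\ref{main1} and Proposition~\ref{cfcount} now give the three upper bounds. Equivalence is the conjunction of two inclusions.

Hardness for \PiP\ and for coNP holds already for $T=1$ and one letter \cite[Theorems 5.7 and 5.8, Proposition 5.10]{Kop}. For binary $T$, consider the question whether for every $x$ there are at least $T$ assignments $y$ that satisfy a 3-CNF formula $\Phi(x,y)$. It is complete for $\forall\cdot\mathrm{PP}$, which equals \CPP\ \cite{Tor}. Let $G$ generate exactly the numbers $v_x$, each with at least $T$ trees. This is arranged by $\lceil\log_2T\rceil$ binary choices with no output. The answer is positive iff $G$ is $T$-included in $G_\Phi$, and also iff the disjoint union of $G$ and $G_\Phi$ is $T$-equivalent to $G_\Phi$.
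\end{proof}

The question in \cite{Kop} also mentions words, residues, and comparison without a threshold. Standard methods apply to these variants, and we record the outcome.

\begin{proposition}\label{rest}
For regular grammars, the following hold.
\begin{itemize}
\item[(a)] Over two letters, it is \#P-hard to approximate the number of accepted \emph{words} with Parikh image $v$ within a factor of $2$.
\item[(b)] A finite count $\#_G(v)$ can be computed modulo $M$ in polynomial time if $M$ is unary. For binary $M$ and two letters, this is at least as hard as factoring.
\item[(c)] For some fixed alphabet, it is undecidable whether $\#_{G_1}(v)\le\#_{G_2}(v)$ for all $v$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let a DNF formula in $k$ variables have $s$ satisfying assignments. Encode truth values by $ab$ and $ba$. An automaton of polynomial size accepts all concatenations of codes of satisfying assignments. It accepts $s^m$ words with Parikh image $(km,km)$. For $m=2^{k+2}$ and $s\ge1$ we have $(1+1/s)^m\ge16$, so the approximation determines $s$.

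(b) We use the method of \cite{RY}. By the Chinese remainder theorem, assume that $M=p^k$ with $p$ prime. Take the automaton from the proof of Theorem~\ref{main1}, and add $(1,\dots,1)$ to the output of every edge. The count is then a coefficient $[z^u]P/V$, for integer polynomials in $A+1$ variables with $V(0)=1$. Multiply both by $V^{p^{k-1}-1}$, so that the new denominator satisfies $V(z)^p\equiv V(z^p)\pmod M$. Then $P/V\equiv PV^{p-1}/V(z^p)$. For $j\in[0..p-1]^{A+1}$ this gives
\[[z^{pu'+j}]P/V\equiv[z^{u'}]P'/V,\qquad\text{where }[z^s]P'=[z^{ps+j}]PV^{p-1}.\]
We have $\deg P'\le\max(\deg P,\deg V)$, and each step removes one base-$p$ digit of $u$. For the second claim, a grammar with two loops has the counts $\binom{2n}n$. Their residues give $n!\bmod M$, and hence a factor of $M$ \cite{Sha}.

(c) This is the classical argument for weighted automata \cite{SS}. Solvability of $P=0$ in $\N^A$ is undecidable for some fixed $A$ \cite{Mat}. A two-state automaton has as many accepting paths on a word as the word has letters $a_j$. Take products and disjoint unions of such automata, and restrict them to $a_1^*\cdots a_A^*$. In this way every polynomial with coefficients in $\N$ is realized as $\#_G$ on $\N^A$. Write $P^2-1=P_2-P_1$ with two such polynomials. Then $P_1\le P_2$ on $\N^A$ iff $P$ has no zero there.
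\end{proof}

The table collects the bounds for a fixed alphabet. A final c marks completeness, and the last row needs a large enough alphabet.

\begin{center}
\begin{tabular}{|l|cc|}
\hline
 & regular & context-free\\ \hline
$\#_G(v)\ge T$, unary $T$ & P & NPc\\
$\#_G(v)\ge T$, binary $T$ & P & PPc\\
approximate counting & polynomial time & \#P-hard\\
$T$-inclusion, $T$-equivalence, unary $T$ & coNPc & \PiP c\\
$T$-inclusion, $T$-equivalence, binary $T$ & coNPc & \CPP c\\
inclusion without a threshold & undecidable & undecidable\\ \hline
\end{tabular}
\end{center}

\section{Conclusion}

Over a fixed alphabet, the polynomial-time bound for membership in regular grammars extends to counting paths with any polynomial number of correct bits. The bounds for equivalence extend to counts up to a threshold, which may be binary for regular grammars and unary for context-free ones.

Two questions remain open. The exponent in Theorem~\ref{approx} grows quickly with $d$, mainly because of the repeated quantifier elimination, and we have not determined whether it can be made $O(d)$. Also, our algorithm compares two counts at a given vector only when their ratio differs from $1$ by at least $2^{-\poly}$, or when they have polynomially many digits. Exact comparison in polynomial time would put PosMatPow in P \cite{HKL}.

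\begin{thebibliography}{99}
\bibitem{ACJR} M. Arenas, L. A. Croquevielle, R. Jayaram, C. Riveros. \#NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. \emph{J. ACM} 68(6), 2021.
\bibitem{BP} E. Bombieri, J. Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.} 59, 1989.
\bibitem{Col} G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. LNCS 33, 1975.
\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver, \'E. Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Programming} 34, 1986.
\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 1998.
\bibitem{Esp} J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fund. Inform.} 31, 1997.
\bibitem{Ges} I. M. Gessel. A combinatorial proof of the multivariable Lagrange inversion formula. \emph{J. Combin. Theory Ser. A} 45, 1987.
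\bibitem{Good} I. J. Good. Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HH} C. Haase, P. Hofman. Tightening the complexity of equivalence problems for commutative grammars. STACS 2016.
\bibitem{HKL} C. Haase, S. Kiefer, M. Lohrey. Efficient quantile computation in Markov chains via counting problems for Parikh images. arXiv:1601.04661, 2016.
\bibitem{Kop} E. Kopczy\'nski. Complexity of problems of commutative grammars. \emph{Log. Methods Comput. Sci.} 11(1:9), 2015.
\bibitem{KT} E. Kopczy\'nski, A. W. To. Parikh images of grammars: complexity and applications. LICS 2010.
\bibitem{LMS} P. Lairez, M. Mezzarobba, M. Safey El Din. Computing the volume of compact semi-algebraic sets. ISSAC 2019.
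\bibitem{LS} M. Luttenberger, M. Schlund. An extension of Parikh's theorem beyond idempotence. arXiv:1112.2864.
\bibitem{Mat} Yu. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{NW} D. Q. Naiman, H. P. Wynn. Inclusion-exclusion-Bonferroni identities and inequalities for discrete tube-like problems via Euler characteristics. \emph{Ann. Statist.} 20, 1992.
\bibitem{PW} R. Pemantle, M. C. Wilson. \emph{Analytic Combinatorics in Several Variables}. Cambridge University Press, 2013.
\bibitem{RY} E. Rowland, R. Yassawi. Automatic congruences for diagonals of rational functions. \emph{J. Th\'eor. Nombres Bordeaux} 27, 2015.
\bibitem{SS} A. Salomaa, M. Soittola. \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.
\bibitem{Sha} A. Shamir. Factoring numbers in $O(\log n)$ arithmetic steps. \emph{Inform. Process. Lett.} 8, 1979.
\bibitem{Tor} J. Tor\'an. Complexity classes defined by counting quantifiers. \emph{J. ACM} 38(3), 1991.
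\bibitem{Whi} P. Whittle. Some distribution and moment formulae for the Markov chain. \emph{J. Roy. Statist. Soc. Ser. B} 17, 1955.
\end{thebibliography}

\end{document}
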